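\documentclass[reqno,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RPS}{\operatorname{RPS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\title{Forcing large independent sets in Ramsey, Paper, Scissors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020 Fox, He and Wigderson introduced the game Ramsey, Paper, Scissors, in which two players build an $H$-free graph on $n$ vertices. Proposer names vertex-pairs and wants a large independent set, while Decider must accept or reject each pair without seeing it. They found the order of magnitude of the value of this game when $H$ is a triangle. We find it for every strictly $2$-balanced graph $H$ that contains a cycle, and thus for all cliques and all cycles.

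More precisely, we give a randomized strategy with which Proposer forces, with high probability and against any Decider, an independent set of size $\Omega(n^{1/m_2(H)}\log n)$. This matches an upper bound of Guo and Warnke. The strategy hides the pairs that matter among random proposals, which close most pairs of a fresh vertex-set if Decider accepts too many of them.

In particular, the value of the game for $K_s$ is $\Theta(n^{2/(s+1)}\log n)$. For $s\ge4$ this is polynomially larger than the minimum independence number of an $n$-vertex $K_s$-free graph.
\end{abstract}

\section{Introduction}
A basic problem of Ramsey theory is to construct $n$-vertex graphs that contain no copy of a fixed graph $H$ and have small independence number. In 1961 Erd\H{o}s~\cite{Erdos} found triangle-free graphs with independence number $O(\sqrt n\log n)$ by discarding some edges of a random graph. Work of Spencer~\cite{Spencer} and Krivelevich~\cite{Krivelevich} extended this to the bound $O(n^{1/m_2(H)}\log n)$ for general $H$, where
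\[
m_2(H):=\max_{F\subseteq H:\ v(F)\ge3}\frac{e(F)-1}{v(F)-2}.
\]
Later constructions choose their edges with more care. Kim~\cite{Kim}, Bohman~\cite{Bohman}, and Bohman and Keevash~\cite{BK} gained logarithmic factors with semi-random and random greedy processes. For cliques, Mattheus and Verstraete~\cite{MV} and Brada\v{c}~\cite{Bradac} gained polynomial factors using finite geometry.

In 2020 Fox, He and Wigderson~\cite{FHW} introduced a game in which such care is impossible, because the edges have to be chosen blindly. \emph{Ramsey, Paper, Scissors} starts with the empty graph on $n$ vertices. A vertex-pair is \emph{legal} if it has not been proposed before and adding it creates no copy of $H$. In each turn Proposer proposes a legal pair, and Decider simultaneously answers yes or no. Both choices are then revealed, and the pair becomes an edge if the answer was yes. The game ends when no legal pair remains. We write $\RPS(H,n)$ for the largest $k$ such that, for some randomized strategy of Proposer and every strategy of Decider, the final graph has an independent set of size $k$ with probability at least $1/2$.

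The main result of~\cite{FHW} is $\RPS(K_3,n)=\Theta(\sqrt n\log n)$, so a blind Decider can match the bound of Erd\H{o}s but not that of Kim. Guo and Warnke~\cite{GW} extended the upper bound to all \emph{strictly $2$-balanced} graphs, i.e., those $H$ for which only $F=H$ attains the maximum defining $m_2(H)$. They proved that for each such $H$,
\begin{equation}\label{eq:GW}
\RPS(H,n)=O\bigl(n^{1/m_2(H)}\log n\bigr).
\end{equation}
Their Decider simply answers at random. To the best of our knowledge, the triangle was the only graph for which~\eqref{eq:GW} was known to be tight. In this paper we show that it is tight whenever $H$ contains a cycle.

\subsection{Main result: the order of magnitude of $\RPS(H,n)$}
Our main theorem provides the missing strategy for Proposer.

\begin{theorem}\label{thm:main}
Let $H$ be a strictly $2$-balanced graph that contains a cycle. There are a constant $a=a(H)>0$ and a randomized strategy of Proposer such that, with probability $1-o(1)$ uniformly over all strategies of Decider, the final graph has independence number at least $a\,n^{1/m_2(H)}\log n$. Consequently,
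\[
\RPS(H,n)=\Theta\bigl(n^{1/m_2(H)}\log n\bigr).
\]
\end{theorem}

The last assertion follows from the first and~\eqref{eq:GW}. The cycle is needed: if $H$ is a forest, then $H$-free graphs have bounded average degree, and so $\RPS(H,n)=\Theta(n)$.

For the triangle, a pair becomes illegal as soon as its ends have a common neighbour. Proposer can arrange this using a bipartite graph, in which he never has to worry about creating a triangle. In general he must build copies of $H$ minus an edge while keeping the graph $H$-free, and for bipartite $H$ there is no dense $H$-free host in which to do so. This is the main new difficulty.

We make no attempt to optimize $a$. It would be interesting to determine the leading constant, and also the order of $\RPS(H,n)$ for graphs that are not strictly $2$-balanced.

\subsection{Consequences: cliques, cycles and complete bipartite graphs}
Applying Theorem~\ref{thm:main} to the standard examples of strictly $2$-balanced graphs gives the following.

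\begin{corollary}
For fixed $s,k\ge3$ and $t,u\ge2$ we have
\begin{gather*}
\RPS(K_s,n)=\Theta\bigl(n^{2/(s+1)}\log n\bigr),\qquad
\RPS(C_k,n)=\Theta\bigl(n^{(k-2)/(k-1)}\log n\bigr),\\
\RPS(K_{t,u},n)=\Theta\bigl(n^{(t+u-2)/(tu-1)}\log n\bigr).
\end{gather*}
\end{corollary}

By~\cite{MV,Bradac} there are $K_s$-free graphs with independence number $n^{1/(s-1)+o(1)}$. For $s\ge4$ blindness therefore costs a polynomial factor, whereas for $s=3$ it costs only a factor $\sqrt{\log n}$. For example, the value of the game for $K_4$ has order $n^{2/5}\log n$, while the best $K_4$-free graphs achieve $n^{1/3+o(1)}$.

\subsection{Main tool: random gadgets that close most pairs}\label{sec:tool}
From now on we fix $H$ as in Theorem~\ref{thm:main}, and we write
\begin{equation}\label{eq:H}
v:=v(H),\qquad h:=e(H),\qquad \gamma:=\frac{v-2}{h-1}=\frac1{m_2(H)}\in(0,1).
\end{equation}
We shall use the parameters
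\begin{equation}\label{eq:par}
\eps:=\min\Bigl\{\frac\gamma4,\frac{1-\gamma}2\Bigr\},\quad
c:=\frac1{8h^2},\quad
w:=\lceil n^{\gamma+\eps}\rceil,\quad
L:=\lceil(\log n)^2\rceil,\quad
m_\ell:=\Bigl\lfloor\frac n{4\ell^3}\Bigr\rfloor .
\end{equation}
For $1\le\ell\le L$, an \emph{$\ell$-gadget} consists of disjoint vertex-sets $V,U_1,\dots,U_\ell$ with $|V|=w$ and $|U_i|=m_\ell$. We call $V$ the \emph{target} and the $U_i$ the \emph{pieces}. The \emph{pool} $\Omega$ is the set of pairs that lie inside a piece or join the target to a piece. In particular, it contains no pair inside $V$.

For distinct $x,y\in V$, an \emph{$xy$-link in $U_i$} is a graph $K$ on $x,y$ and $v-2$ vertices of $U_i$ such that $xy\notin K$ and $K+xy$ is a copy of $H$. Once all edges of an $xy$-link are present, $xy$ is illegal. Given $\Gamma,\Lambda\subseteq\Omega$, we call a link $K$ \emph{clean} if $K\subseteq\Gamma\setminus\Lambda$ and no edge of $K$ lies in a copy of $H$ in $\Gamma$.

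\begin{theorem}\label{thm:gadget}
There are $\kappa>0$ and $D\ge1$, depending only on $H$, such that the following holds for large $n$ and every $\ell$-gadget with $1\le\ell\le L$. Let $\Gamma$ and $\Lambda$ be independent random subsets of $\Omega$, which contain each pair independently with probabilities $1-\exp(-cm_\ell^{-\gamma})$ and $1-\exp(-c)$, respectively. Then, with probability at least $1-(\log n)^{-3}$, the number of pairs $xy$ in $V$ without a clean $xy$-link is at most
\begin{equation}\label{eq:Ml}
M_\ell:=De^{-\kappa\ell}w^2+w(\log n)^3 .
\end{equation}
\end{theorem}

In the application $\Gamma$ consists of the pairs that meet the answer yes, and $\Lambda$ contains those that meet the answer no. The point is that the density of $\Gamma$ grows only polynomially in $\ell$, while the proportion of pairs left legal decays exponentially. Each piece is sparse enough to keep most of its edges out of copies of $H$, and the target is so small that the pieces hardly interfere with each other.

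From Fox, He and Wigderson~\cite{FHW} we take the ideas of proposing pairs in random order and of playing in several epochs, so that Decider cannot profit from changing her acceptance rate. Giving up every edge that lies in a copy of $H$ is the form of the alteration method used by Guo and Warnke~\cite{GW}.

\subsection{Organization of the paper}
In Section~\ref{sec:strategy} we describe Proposer's strategy, state our main result about it, and deduce Theorem~\ref{thm:main}. In Section~\ref{sec:analysis} we analyze the strategy, assuming Theorem~\ref{thm:gadget}. Section~\ref{sec:gadget} contains the proof of Theorem~\ref{thm:gadget}.

Logarithms are natural and $n$ is always large. Implicit constants depend only on $H$, and all asymptotic estimates are uniform in $\ell\le L$ and in Decider's strategy. We write \emph{whp} for `with probability $1-o(1)$'.

\section{The strategy: hiding targets among random proposals}\label{sec:strategy}
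Proposer first chooses a set $V_0$ of $w$ vertices and, for each $1\le\ell\le L$, an $\ell$-gadget with target $V_\ell$ and pool $\Omega_\ell$. He takes all of these vertex-disjoint, which is possible because $\sum_\ell \ell m_\ell\le\pi^2n/24<n/2$ and $(L+1)w=o(n)$. He then plays up to $L$ rounds. In round $\ell$ he tries to build the $\ell$-gadget, and he hides the legal pairs of $V_{\ell-1}$ among these proposals.

\subsection{Details of the strategy}\label{sec:details}
By conditioning on Decider's random choices, we may assume that her strategy is deterministic. At any moment her answer in the next turn is then a function of the previous turns, and we call it the \emph{pending answer}. If the game is over, we define the pending answer to be no.

To \emph{offer} a pair means to propose it if it is legal, and to do nothing otherwise. In the second case no turn is played, so the pending answer stays the same. Note that an illegal pair never becomes legal again.

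Round $\ell$ proceeds as follows, where $N_\ell:=|\Omega_\ell|$.
\begin{enumerate}
\item[(1)] Let $O_\ell$ be the set of currently legal pairs inside $V_{\ell-1}$. Proposer samples independent Poisson variables $Y_\ell$ and $T_\ell$ with means $cm_\ell^{-\gamma}N_\ell$ and $cN_\ell$, and then a uniformly random injection $\tau:O_\ell\to\{1,\dots,T_\ell\}$. In the unlikely case $T_\ell<|O_\ell|$ he \emph{gives up}.
\item[(2)] At each time $t=1,\dots,T_\ell$ he first offers the pair $f\in O_\ell$ with $\tau(f)=t$, if there is one. He then draws a uniformly random pair $\xi_t\in\Omega_\ell$, independently of everything else, and offers it. We call $\xi_t$ a \emph{yes-draw} or a \emph{no-draw} according to the pending answer at the moment it is offered.
\item[(3)] Immediately after each turn he counts the yes-draws made so far in this round.\footnote{He can do this because each turn reveals the answer that was pending since the previous turn.} If there are at least $Y_\ell$, the round is \emph{completed} and he moves on to round $\ell+1$. If he gets through all $T_\ell$ times without completing the round, it \emph{expires}.
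\end{enumerate}
Once he gives up, a round expires, or round $L$ is completed, Proposer plays arbitrarily.

Let $E_\ell$ be the set of pairs in $O_\ell$ that are accepted in round $\ell$ at a moment when fewer than $Y_\ell$ yes-draws have been made. Suppose that round $\ell$ expires. Then every pair of $O_\ell$ has been offered, and no pair inside $V_{\ell-1}$ was proposed in an earlier round. Hence
\begin{equation}\label{eq:expire}
\text{if round $\ell$ expires, then $E_\ell$ is the edge-set of the final graph inside $V_{\ell-1}$.}
\end{equation}
If round $L$ is completed, let $O_{L+1}$ be the set of pairs inside $V_L$ that are legal at that moment. All sets $O_\ell,E_\ell$ that remain undefined are taken to be empty.

\subsection{Intuition: Decider's dilemma}
This subsection is only motivation. In round $\ell$ Decider cannot tell whether the next proposal will come from $O_\ell$ or from $\Omega_\ell$, so she accepts both kinds at about the same rate. If this rate stays below $Y_\ell/T_\ell\approx m_\ell^{-\gamma}$, then the round expires, and $V_{\ell-1}$ ends up with edge-density at most about
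\[
m_\ell^{-\gamma}\cdot|O_\ell|/w^2\lesssim \ell^3n^{-\gamma}\cdot e^{-\kappa\ell}=O(n^{-\gamma}).
\]
A random graph of this density on $n^{\gamma+\eps}$ vertices has independence number $\Omega(n^\gamma\log n)$. If her rate is higher, then the $\ell$-gadget gets built and she faces the same choice in the next round. After $L$ completed rounds, $V_L$ has too few legal pairs left to save her.

\subsection{Main strategy result: closed and sparse targets}
Let $M_0$ be given by~\eqref{eq:Ml} with $\ell=0$, and put $\rho_\ell:=2m_\ell^{-\gamma}$. We consider the events
\begin{align*}
\cC&:=\bigl\{|O_{\ell+1}|\le M_\ell\text{ for all }0\le\ell\le L\bigr\},\\
\cS&:=\bigl\{\text{Proposer never gives up, and for all $1\le\ell\le L$ the graph $E_\ell$ has}\\
&\qquad\quad\text{at most $3\rho_\ell|O_\ell|+\log n+2$ edges and at most $w/2$ triangles}\bigr\}.
\end{align*}

\begin{theorem}\label{thm:strategy}
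Against any strategy of Decider, the event $\cC\cap\cS$ holds whp.
\end{theorem}

To deduce Theorem~\ref{thm:main} we use Shearer's theorem~\cite{Shearer}: for $d\ge3$, every triangle-free graph with $N$ vertices and average degree at most $d$ has independence number at least $N(\log d-1)/d$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\cC\cap\cS$ holds. If all $L$ rounds are completed, then the final graph has at most $M_L\le2w(\log n)^3$ edges inside $V_L$. By Tur\'an's theorem it has an independent set of size at least $w/(4(\log n)^3+1)$, which exceeds $n^\gamma\log n$.

Otherwise some round $\ell$ expires. Since $\rho_\ell\le10\ell^3n^{-\gamma}$, we have
\[
|E_\ell|\le30\ell^3n^{-\gamma}\bigl(De^{-\kappa(\ell-1)}w^2+w(\log n)^3\bigr)+\log n+2\le Bw^2n^{-\gamma}
\]
for some constant $B=B(H)\ge1$. Here we used that $\ell^3e^{-\kappa\ell}$ is bounded and $\ell\le L$. Delete one vertex of $V_{\ell-1}$ from each triangle of $E_\ell$. By~\eqref{eq:expire}, what remains is a triangle-free induced subgraph of the final graph. It has at least $w/2$ vertices and average degree at most $d:=4Bwn^{-\gamma}\ge n^\eps$. Shearer's theorem gives an independent set of size at least
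\[
\frac w2\cdot\frac{\log d-1}{d}\ge\frac{n^\gamma(\eps\log n-1)}{8B}.\qedhere
\]
\end{proof}

\subsection{Tools and auxiliary estimates}
Since $H$ is strictly $2$-balanced, we can fix $\delta\in(0,(1-\gamma)/2]$ such that
\begin{equation}\label{eq:bal}
\gamma\,(e(F)-1)\le v(F)-2-\delta\qquad\text{for all proper subgraphs $F\subsetneq H$ with $v(F)\ge3$.}
\end{equation}
Note that $w/n\le n^{-\delta+o(1)}$ by~\eqref{eq:par}. The next fact is well known.

\begin{lemma}\label{lem:conn}
The graph $H$ is $2$-connected.
\end{lemma}
\begin{proof}
Deleting an isolated vertex would contradict~\eqref{eq:bal}, so there is none. Suppose that $H$ is the union of two subgraphs $F_1,F_2$ that each contain an edge and share at most one vertex. Adding the inequalities $\gamma(e(F_i)-1)\le v(F_i)-2$ gives $\gamma(h-2)\le v-3$. As $\gamma<1$, this contradicts $\gamma(h-1)=v-2$.
\end{proof}

We also use the Efron--Stein inequality~\cite{ES,Steele}. Let $g$ be a bounded function of finitely many independent random variables, and let $g^{(j)}$ be its value after the $j$th variable is replaced by an independent copy. Then
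\begin{equation}\label{eq:ES}
\Var g\le\tfrac12\sum_j\E\bigl(g-g^{(j)}\bigr)^2 .
\end{equation}

\section{Analyzing the strategy}\label{sec:analysis}
Theorem~\ref{thm:strategy} follows from Lemmas~\ref{lem:C} and~\ref{lem:S} below. In both we must deal with the fact that Decider adapts to everything she has seen.

\subsection{Event $\cC$: the number of legal pairs in the targets}
Here we remove Decider's influence by generating the yes-draws and the no-draws in advance. This device is familiar from the reward-stack model for bandit problems, see~\cite{LS}.

\begin{lemma}\label{lem:C}
The event $\cC$ holds whp.
\end{lemma}
\begin{proof}
For each $\ell$, generate $Y_\ell$, $T_\ell$ and two infinite sequences of uniformly random elements of $\Omega_\ell$, all independently. Whenever Proposer makes a draw in round $\ell$, give him the next unused term of the first sequence if the pending answer is yes, and of the second sequence if it is no. The pending answer is determined before the draw. So each draw is still uniform and independent of the past, and the distribution of the game is unchanged.

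Let $\Gamma_\ell$ be the set of the first $Y_\ell$ terms of the first sequence, and let $\Lambda_\ell$ be the set of the first $T_\ell$ terms of the second. Since $Y_\ell$ and $T_\ell$ are Poisson, $(\Gamma_\ell,\Lambda_\ell)$ has exactly the distribution in Theorem~\ref{thm:gadget}. As $L(\log n)^{-3}=o(1)$, whp each target $V_\ell$ with $\ell\ge1$ has at most $M_\ell$ pairs without a clean link.

It remains to show that if round $\ell$ is completed, then every edge $f$ of a clean link has been accepted. In that case all of the first $Y_\ell$ terms of the first sequence have been offered. Consider the first offer of $f$ as a yes-draw. All no-draws of the round lie in $\Lambda_\ell$ and $f\notin\Lambda_\ell$, so $f$ has not been proposed before. At this moment all edges meeting the $\ell$-gadget belong to $\Gamma_\ell$, because pairs inside $V_\ell$ are not offered before round $\ell+1$. Since $H$ is connected and $f$ lies in no copy of $H$ in $\Gamma_\ell$, adding $f$ creates no copy of $H$. Thus $f$ is legal, and it is accepted.

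Hence no pair with a clean link belongs to $O_{\ell+1}$. Finally, $|O_1|\le w^2\le M_0$ holds trivially.
\end{proof}

\subsection{Event $\cS$: the accepted pairs in the targets}
The next lemma says that Decider cannot aim her yes-answers at chosen pairs of $O_\ell$.

\begin{lemma}\label{lem:spread}
Condition on the play before round $\ell$, and on values $Y_\ell=Y$ and $T_\ell=T>|O_\ell|$. Then every set $S\subseteq O_\ell$ of $s$ pairs satisfies
\[
\P(S\subseteq E_\ell)\le\Bigl(\frac{Y+s}{T-|O_\ell|}\Bigr)^s .
\]
\end{lemma}
\begin{proof}
Condition also on the draws $\xi_1,\dots,\xi_T$ and on the values of $\tau$ outside $S$. Then the restriction of $\tau$ to $S$ is uniform among at least $(T-|O_\ell|)^s$ possibilities, and it determines the whole round. We show that at most $(Y+s)^s$ of them lead to $S\subseteq E_\ell$.

Given such a possibility, list $S$ as $f_1,\dots,f_s$ so that the times $t_k:=\tau(f_k)$ increase. Let $y_k$ be the number of yes-draws made before time $t_k$, so that $0\le y_1\le\dots\le y_s<Y$. We claim that the lists $(f_1,\dots,f_s)$ and $(y_1,\dots,y_s)$ determine all the times.

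Suppose that $t_1,\dots,t_{k-1}$ are known. Consider the hypothetical run of the round in which $f_k,\dots,f_s$ are left out of the schedule. This run is determined by what we know, and it agrees with the real one before time $t_k$. At the start of time $t_k$ the pending answer is yes, since $f_k$ is accepted in the real run. In the hypothetical run no pair of $O_\ell$ is scheduled at time $t_k$, so $\xi_{t_k}$ is a yes-draw there. Therefore $t_k$ is the time of the $(y_k+1)$st yes-draw of the hypothetical run, which proves the claim.

The number of choices for the two lists is at most $s!\binom{Y+s-1}{s}\le(Y+s)^s$.
\end{proof}

\begin{lemma}\label{lem:S}
The event $\cS$ holds whp.
\end{lemma}
\begin{proof}
We have $N_\ell=n^{2-o(1)}$, so the means of $Y_\ell$ and $T_\ell$ are at least $n$. By Chebyshev's inequality, whp all of these variables are within ten percent of their means. Fix $\ell$, and condition on such values of $Y_\ell,T_\ell$ and on the play before round $\ell$. Since $|O_\ell|\le w^2=o(N_\ell)$, Proposer does not give up. With $s:=\lceil\log n\rceil$, Lemma~\ref{lem:spread} gives
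\[
\P(S\subseteq E_\ell)\le\rho_\ell^{|S|}\qquad\text{for all $S\subseteq O_\ell$ with $|S|\le s$.}
\]
Put $b:=\lceil3\rho_\ell|O_\ell|\rceil+s$. Applying Markov's inequality to the number of $s$-subsets of $E_\ell$, we get
\[
\P(|E_\ell|\ge b)\le\binom{|O_\ell|}{s}\rho_\ell^s\Big/\binom bs\le\Bigl(\frac{\rho_\ell|O_\ell|}{b-s+1}\Bigr)^s\le3^{-s}\le\frac1n .
\]
The expected number of triangles in $E_\ell$ is at most $(w\rho_\ell)^3=n^{3\eps+o(1)}$. As $\eps\le\gamma/4$, their number exceeds $w/2$ with probability at most $n^{-\gamma/2+o(1)}$. A union bound over the $L$ rounds finishes the proof.
\end{proof}

\section{Analyzing the gadget}\label{sec:gadget}
In this section we prove Theorem~\ref{thm:gadget}. We first show that each piece, taken alone, provides a link with constant probability. We then show that only boundedly many of these links can be spoiled from outside their piece.

\subsection{Preliminaries: setup and extension counts}
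Fix an $\ell$-gadget, and write $m:=m_\ell=n^{1-o(1)}$ and $p:=1-\exp(-cm^{-\gamma})$. By~\eqref{eq:H},
\begin{equation}\label{eq:p}
p\ge cm^{-\gamma}/2\qquad\text{and}\qquad m^{v-2}p^{h-1}\le c^{h-1}.
\end{equation}
For every proper subgraph $F\subsetneq H$ with $v(F)\ge3$, combining~\eqref{eq:H} and~\eqref{eq:bal} gives
\begin{equation}\label{eq:save}
n^{v-v(F)}p^{h-e(F)}\le n^{\gamma(e(F)-1)-(v(F)-2)+o(1)}\le n^{-\delta+o(1)} .
\end{equation}

Let $S$ be a graph with all edges in $\Omega$, and let $H'\subseteq\Omega$ be a copy of $H$ that shares an edge with $S$. We call $H'$ \emph{simple over $S$} if it meets $S$ only in the two ends of one edge $f$ and has no vertex in $V\setminus f$. In that case $H'$ has at most one vertex in $V$, so $H'-V$ is connected by Lemma~\ref{lem:conn}. Thus
\begin{equation}\label{eq:simple}
\text{a simple copy has all its vertices in $U_i\cup f$, where $U_i$ is the piece that meets $f$.}
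\end{equation}

\begin{lemma}\label{lem:ext}
Let $S$ be a graph with $O(1)$ vertices and all edges in $\Omega$, and condition on $S\subseteq\Gamma$. Fix distinct $x,y\in V$ and a piece $U_i$. Then the expected number of
\begin{enumerate}
\item[(i)] $xy$-links in $U_i$ that lie in $\Gamma$ and share no vertex of $U_i$ with $S$ is at most $2hc^{h-1}$;
\item[(ii)] $xy$-links in $U_i$ that lie in $\Gamma$, share a vertex of $U_i$ with $S$, and are not contained in $S$ is at most $n^{-\delta+o(1)}$;
\item[(iii)] copies of $H$ in $\Gamma$ that are simple over $S$ is at most $2hc^{h-1}e(S)$;
\item[(iv)] copies of $H$ in $\Gamma$ that share an edge with $S$, are not simple over $S$, and are not contained in $S$ is at most $n^{-\delta+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $2hm^{v-2}$ copies of $H$ that contain a given pair as an edge and have their other vertices in a given piece. Hence (i) and (iii) follow from~\eqref{eq:p} and~\eqref{eq:simple}.

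For a link $K$ as in (ii), let $F$ be the union of $K\cap S$ and the edge $xy$. It is a proper subgraph of $K+xy\cong H$ with at least three vertices. There are $O(1)$ choices for $F$. Each has $O(n^{v-v(F)})$ extensions to a link, and each extension needs $h-e(F)$ further edges of $\Gamma$. So (ii) follows from~\eqref{eq:save}.

For a copy $H'$ as in (iv), let $F:=H'\cap S$. The copies with $v(F)\ge3$ are handled by~\eqref{eq:save} in the same way. If $v(F)=2$, then $H'$ has a vertex in $V$ outside $F$. These copies contribute $O(wn^{v-3}p^{h-1})\le n^{-\delta+o(1)}$.
\end{proof}

For a given pair $xy$ in $V$ and a given piece $U_i$, call a copy of $H$ \emph{local} if all its vertices lie in $U_i\cup\{x,y\}$. We introduce two events:
\begin{itemize}
\item[$\cA_i(xy)$:] some $xy$-link in $U_i$ lies in $\Gamma\setminus\Lambda$ and shares no edge with any local copy of $H$ in $\Gamma$;
\item[$\cB_i(xy)$:] some $xy$-link in $U_i$ lies in $\Gamma$ and shares an edge with a non-local copy of $H$ in $\Gamma$.
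\end{itemize}
If $\cA_i(xy)$ holds and $\cB_i(xy)$ fails, then $xy$ has a clean link. Note that $\cA_i(xy)$ depends only on the pairs inside $U_i\cup\{x,y\}$.

\subsection{Event $\cA_i$: links inside one piece}
Set $q:=(c/2)^{h-1}/(16v^v)$.

\begin{lemma}\label{lem:A}
We have $\P(\cA_i(xy))\ge2q$.
\end{lemma}
\begin{proof}
Let $X$ count the $xy$-links in $U_i$ that lie in $\Gamma$, and let $X'\le X$ count those that witness $\cA_i(xy)$. By~\eqref{eq:p},
\[
\mu:=\E X\ge\binom m{v-2}p^{h-1}\ge16q .
\]
Fix a link $K$, and condition on $K\subseteq\Gamma$. The probability that $K$ has an edge in $\Lambda$ is at most $hc$. No copy of $H$ is contained in $K$. So by Lemma~\ref{lem:ext}(iii)--(iv), the probability that $K$ shares an edge with a copy of $H$ in $\Gamma$ is at most $2h^2c^{h-1}+o(1)$. By the choice of $c$ these two bounds sum to at most $1/2$, and hence $\E X'\ge\mu/2$.

Under the same conditioning, Lemma~\ref{lem:ext}(i)--(ii) bounds the expectation of $X$ by $1+2hc^{h-1}+o(1)\le2$. Thus $\E X^2\le2\mu$, and the Cauchy--Schwarz inequality gives
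\[
\P(X'\ge1)\ge(\E X')^2/\E X^2\ge\mu/8\ge2q.\qedhere
\]
\end{proof}

The \emph{state} of a pair records whether it lies in $\Gamma$ and whether it lies in $\Lambda$. Let $\cU$ be the $\sigma$-algebra generated by the states of all pairs inside the pieces, and define
\[
q_i:=\P(\cA_i(xy)\mid\cU).
\]
By symmetry, $q_i$ does not depend on $xy$.

\begin{lemma}\label{lem:var}
We have $\P(q_i<q)\le n^{-\delta+o(1)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:A} and Chebyshev's inequality, it suffices to show $\Var q_i\le n^{-\delta+o(1)}$.

An \emph{$xy$-configuration} is an $xy$-link $K$ in $U_i$, or the union of such a link with a local copy of $H$ that shares an edge with $K$. For a pair $f$ inside $U_i$, let $N_f(xy)$ count the $xy$-configurations $Q$ with $f\in Q$ and $Q-f\subseteq\Gamma$. This number does not depend on the state of $f$.

Resampling the state of $f$ can change $q_i$ only if $f\in\Gamma$ in the old or the new state, which has probability at most $2p$. It can affect $\cA_i(xy)$ only if $N_f(xy)\ge1$, so the change in $q_i$ is at most $\E(N_f(xy)\mid\cU)$. Let $x'y'$ be a pair in $V$ disjoint from $xy$. Given $\cU$, the variables $N_f(xy)$ and $N_f(x'y')$ are independent and identically distributed. Hence~\eqref{eq:ES} yields
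\[
\Var q_i\le\sum_fp\,\E\bigl(N_f(xy)N_f(x'y')\bigr)\le2h\sum_{(Q,Q')}\P(Q\cup Q'\subseteq\Gamma),
\]
where the last sum is over $xy$-configurations $Q$ and $x'y'$-configurations $Q'$ that share an edge inside $U_i$.

By Lemma~\ref{lem:ext}, the expected number of $Q\subseteq\Gamma$ is $O(1)$. Condition on $Q\subseteq\Gamma$, and choose $Q'$ by first choosing its link $K'$ and then its local copy $H'$, if it has one. There are two cases.

If $K'$ has a vertex in $Q$, then $K'\not\subseteq Q$ because $x'\notin V(Q)$. By Lemma~\ref{lem:ext} the choice of $K'$ contributes $n^{-\delta+o(1)}$, and the choice of $H'$ contributes $O(1)$.

If $K'$ is vertex-disjoint from $Q$, then its choice contributes $O(1)$. Now $H'$ must share an edge with $K'$ and an edge with $Q$. It is therefore not simple over $Q\cup K'$, and since it is connected, it is not contained in $Q\cup K'$. By Lemma~\ref{lem:ext}(iv) its choice contributes $n^{-\delta+o(1)}$.
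\end{proof}

\subsection{Event $\cB_i$: interference from outside a piece}
Set $r:=\lceil3/\delta\rceil$ and $R:=rv$. We begin with a deterministic observation.

\begin{lemma}\label{lem:det}
Let $K$ be an $xy$-link in $U_i$, and let $S_0\subseteq\Omega$ be a graph with no vertex in $U_i$. Then no non-local copy of $H$ that shares an edge with $K$ is contained in $S_0\cup K$.
\end{lemma}
\begin{proof}
Suppose that $H'$ is such a copy. Let $t\ge1$ be the number of its vertices in $U_i$, and let $g$ be the number of its edges that meet $U_i$. These edges all belong to $K$. Together with $xy$ they form a subgraph of $K+xy\cong H$ with $t+2$ vertices and $g+1$ edges, so
\[
\gamma g\le t .
\]
Since $H'$ is non-local, it has a vertex outside $U_i\cup\{x,y\}$. In $S_0\cup K$ the set $\{x,y\}$ separates this vertex from $U_i$, so $H'$ contains both $x$ and $y$ by Lemma~\ref{lem:conn}. Thus $H'-U_i$ is a proper subgraph of $H'$ with at least three vertices, and~\eqref{eq:bal} gives
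\[
\gamma(h-g-1)<v-t-2 .
\]
Adding the two inequalities gives $\gamma(h-1)<v-2$, which contradicts~\eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lem:B}
With probability at least $1-n^{-1+o(1)}$, for each pair $xy$ in $V$ fewer than $R$ of the events $\cB_1(xy),\dots,\cB_\ell(xy)$ hold.
\end{lemma}
\begin{proof}
Fix $xy$. A \emph{witness} for $\cB_i(xy)$ is a union $K\cup H'$, where $K$ is an $xy$-link in $U_i$ and $H'$ is a non-local copy of $H$ that shares an edge with $K$. Each witness meets at most $v$ pieces. So if at least $R$ of the events hold, then we can greedily select indices $i_1,\dots,i_r$ and corresponding witnesses $W_1,\dots,W_r\subseteq\Gamma$ such that $U_{i_k}$ is disjoint from $W_1\cup\dots\cup W_{k-1}$ for each $k$.

We bound the expected number of such sequences one term at a time. Condition on $S_0:=W_1\cup\dots\cup W_{k-1}\subseteq\Gamma$. There are at most $\ell=n^{o(1)}$ choices for $i_k$, and by Lemma~\ref{lem:ext}(i) the link $K$ contributes $O(1)$. The copy $H'$ is not simple over $S_0\cup K$, by~\eqref{eq:simple}, and it is not contained in $S_0\cup K$, by Lemma~\ref{lem:det}. By Lemma~\ref{lem:ext}(iv) it contributes $n^{-\delta+o(1)}$.

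The expected number of sequences is therefore at most $n^{-\delta r+o(1)}\le n^{-3+o(1)}$. A union bound over the at most $n^2$ pairs $xy$ completes the proof.
\end{proof}

\subsection{The number of pairs without a clean link}
\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Let $Z$ be the number of pairs $xy$ in $V$ for which fewer than $R$ of the events $\cA_i(xy)$ hold. On the event of Lemma~\ref{lem:B}, every other pair has an index $i$ for which $\cA_i(xy)$ holds and $\cB_i(xy)$ fails, so it has a clean link. It thus suffices to bound $Z$.

By Lemma~\ref{lem:var}, with probability at least $1-n^{-\delta+o(1)}$ we have $q_i\ge q$ for all $i$. Condition on such an outcome of $\cU$. For fixed $xy$ the events $\cA_1(xy),\dots,\cA_\ell(xy)$ are now independent, and each has probability at least $q$. If $J$ is the number of them that hold, then
\[
\P(J<R\mid\cU)\le2^R\,\E(2^{-J}\mid\cU)\le2^R(1-q/2)^\ell\le2^Re^{-q\ell/2}.
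\]
Hence $\E(Z\mid\cU)\le z:=2^Re^{-q\ell/2}w^2$. Given $\cU$, the indicators in $Z$ that belong to disjoint pairs are independent, so $\Var(Z\mid\cU)\le2wz$. Chebyshev's inequality now gives
\[
\P\bigl(Z\ge2z+w(\log n)^3\bigm|\cU\bigr)\le\frac{2wz}{(z+w(\log n)^3)^2}\le\frac1{2(\log n)^3}.
\]
For large $n$ the three failure probabilities sum to at most $(\log n)^{-3}$. This proves the theorem with $D:=2^{R+1}$ and $\kappa:=q/2$.
\end{proof}

\end{document}
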